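\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}

\title[Sphere complements and Gluck twists]{Sphere complements and Gluck twists of $\RP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gluck twist removes a neighborhood of a $2$-sphere $S$ from a $4$-manifold $X$ and reglues it, producing a manifold $X_S$. This can change the smooth structure when $X$ is non-orientable. For example, two Gluck twists turn $\RP^4\#(S^2\times S^2)$ into $R\#(S^2\times S^2)$, where $R$ is an exotic $\RP^4$ of Cappell and Shaneson. We prove that the summand $S^2\times S^2$ cannot be omitted: no sequence of Gluck twists turns $\RP^4$ into $R$, although one torus surgery does. More generally, $X_S$ is stably diffeomorphic to $X$ whenever $X$ is closed, $\pi_2(X)=0$, and $\pi_1(X)$ is torsion-free or of order two.
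\end{abstract}

\maketitle

\section{Introduction}

In 1976, Cappell and Shaneson \cite{CS} constructed a smooth manifold $R$ that is homotopy equivalent, but not diffeomorphic, to $\RP^4$. Akbulut \cite{Ak88} later used their construction to show that a \emph{Gluck twist} can change the smooth structure of a $4$-manifold. Further examples were found by Torres \cite{Torres}, by Kasprowski, Powell and Ray \cite{KPR}, and by Bais and Torres \cite{BT}. In particular, $R\#(S^2\times S^2)$ is obtained from $\RP^4\#(S^2\times S^2)$ by two Gluck twists \cite{KPR}. These examples all have non-trivial second homotopy group. They leave open the most direct analogue of Gluck's problem for $S^4$: can $R$ be obtained by Gluck twisting $\RP^4$ itself?

We show that it cannot, however many twists are allowed (Corollary \ref{cor:rp4}). In fact, if $X$ is a closed smooth $4$-manifold with $\pi_2(X)=0$, and $\pi_1(X)$ is torsion-free or of order two, then every Gluck twist of $X$ is stably diffeomorphic to $X$ (Theorem \ref{thm:main}). This applies to all homotopy $\RP^4$s, to the twisted bundle $S^3\ttimes S^1$, and to all aspherical $4$-manifolds. We do not decide whether these twists are diffeomorphic to $X$ before stabilizing. The proof studies nilpotent quotients associated to the complement of the sphere, adapting an idea that Orr \cite{Orr} and Cochran \cite{Cochran} used for links in spheres.

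Section \ref{sec:bordism} sets up the bordism groups we need and proves a lemma about free nilpotent groups. Section \ref{sec:gluck} reviews the Gluck twist. In Section \ref{sec:complement}, we compute the nilpotent quotients for a sphere complement. In Section \ref{sec:glue}, we prove the main theorem and show that a single torus surgery does produce $R$. We close with some questions.

\section{Stable diffeomorphism, bordism, and nilpotent groups}\label{sec:bordism}

\subsection{Definitions}

All manifolds and embeddings are smooth. We write $\gamma_1A=A$ and $\gamma_{k+1}A=[A,\gamma_kA]$ for the lower central series of a group $A$.

\begin{definition}
Closed connected $4$-manifolds $X$ and $X'$ are \emph{stably diffeomorphic} if $X\#n(S^2\times S^2)\cong X'\#n(S^2\times S^2)$ for some $n\geq0$.
\end{definition}

Stable diffeomorphism is governed by a twisted form of spin bordism. Fix a group $\pi$ and classes $v_i\in H^i(B\pi;\Z/2)$ for $i=1,2$. Let $B$ be the homotopy pullback of
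\[
B\pi\xrightarrow{\,(v_1,v_2)\,}K(\Z/2,1)\times K(\Z/2,2)\xleftarrow{\,(w_1,w_2)\,}BO.
\]
The fiber of $B\to B\pi$ is $B\Spin$, so $\pi_1(B)=\pi$ and $\pi_2(B)=0$.

\begin{definition}
Let $Y$ be a space with a map to $B\pi$, and let $f\colon M\to Y$ be a map from a compact manifold. Together with the stable normal bundle $\nu_M$, this gives a map $M\to B\pi\times BO$. A \emph{structure} on $(M,f)$ is a lift $\sigma$ of this map to $B$. We write $\Omega_n(Y)$ for the bordism group of triples $(M,f,\sigma)$ with $M$ closed of dimension $n$.
\end{definition}

We use three standard facts about these groups.

\begin{itemize}
\item[(B1)] $\Omega_*$ is a homology theory for spaces over $B\pi$. There is a natural spectral sequence
\[
H_p(Y,Y';\Omega_q^{\Spin})\Longrightarrow\Omega_{p+q}(Y,Y'),
\]
with coefficients twisted by $v_1$ (see \cite{Teichner}). For $q=0,\dots,4$, the groups $\Omega_q^{\Spin}$ are $\Z,\Z/2,\Z/2,0,\Z$.

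\item[(B2)] The map $B\to B\pi\times BO$ is a principal fibration with fiber $K(\Z/2,0)\times K(\Z/2,1)$. Hence a class $a\in H^1(M;\Z/2)$ changes a structure $\sigma$ on $M$ to a structure $\sigma+a$. Suppose $M\subset W$ and $f$ extends over $W$. Then $\sigma$ extends over $W$ if and only if two obstructions vanish, one in $H^1(W,M;\Z/2)$ and one in $H^2(W,M;\Z/2)$. Replacing $\sigma$ by $\sigma+a$ adds the coboundary $\delta a$ to the second obstruction.

\item[(B3)] Let $X$ and $X'$ be closed connected $4$-manifolds with maps to $B\pi$ that are isomorphisms on $\pi_1$, and with structures. Their lifts to $B$ are then $2$-connected. By Kreck \cite[Theorem C]{Kreck}, if $\chi(X)=\chi(X')$ and $[X]=[X']$ in $\Omega_4(B\pi)$, then $X$ and $X'$ are stably diffeomorphic.
\end{itemize}

By (B2), each $u\in H^1(Y;\Z/2)$ defines an automorphism
\[
\Phi_u\colon\Omega_n(Y)\to\Omega_n(Y),\qquad [M,f,\sigma]\mapsto[M,f,\sigma+f^*u].
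\]
It is natural in $(Y,u)$, and it is the identity when $u=0$.

\begin{definition}
A tower of abelian groups $\cdots\to A_{k+1}\to A_k\to\cdots$ is \emph{pro-zero} if for each $j$ there is a $k\geq j$ such that $A_k\to A_j$ is zero.
\end{definition}

Subquotients and extensions of pro-zero towers are pro-zero. So in a tower of first quadrant spectral sequences, if every $E^2$ term of total degree $n$ is pro-zero, then so is the abutment in degree $n$.

\subsection{Bordism over free nilpotent quotients}

The next lemma goes back to Bousfield and Kan \cite[Chapter IV]{BK}; see also Igusa and Orr \cite{IO} for $t=3$. We include a proof because we need free groups of infinite rank.

\begin{lemma}\label{lem:prozero}
Let $F$ be a free group of any rank, and let $t\geq2$. Then the towers $H_t(F/\gamma_kF;\Z)$ and $H_t(F/\gamma_kF;\Z/2)$ are pro-zero.
\end{lemma}

\begin{proof}
Since $H_1(F/\gamma_kF;\Z)$ is free abelian, the second statement follows from the first by the universal coefficient theorem. Fix $j\geq2$ and set $Q=F/\gamma_jF$.

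Suppose first that $F$ has finite rank. Let $I$ be the augmentation ideal of $\Z Q$. Call a $\Z Q$-module \emph{nilpotent} if a power of $I$ annihilates it. The ring $\Z Q$ is Noetherian, and $I$ is generated by a centralizing sequence. Therefore $I$ has the Artin--Rees property (\cite{NG}; see \cite[Chapter 11]{Passman}): if $K$ is a submodule of a finitely generated module $P$ and $r\geq 1$, then $K\cap I^nP\subset I^rK$ for some $n$.

\begin{claim}\label{claim:dies}
If $A$ is nilpotent and $t\geq2$, then each $\alpha\in H^t(Q;A)$ pulls back to zero in $H^t(F/\gamma_kF;A)$ for some $k\geq j$.
\end{claim}

\begin{proof}
We induct on $t$. If $t=2$, then $\alpha$ classifies an extension $Q'$ of $Q$ by $A$, and $Q'$ is a nilpotent group. The projection $F\to Q$ lifts to $Q'$, and the lift kills $\gamma_kF$ for large $k$. So the extension splits after pulling back to $F/\gamma_kF$.

Now let $t>2$. Take a resolution $P_*\to\Z$ by finitely generated free modules, and let $K$ be the image of $P_t$ in $P_{t-1}$. Represent $\alpha$ by a homomorphism $a\colon K\to A$. By the Artin--Rees property, $a$ vanishes on $K\cap I^nP_{t-1}$ for some $n$. Hence $A$ injects into the nilpotent module
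\[
A'=\bigl(A\oplus P_{t-1}/I^nP_{t-1}\bigr)\big/\{(a(x),-x):x\in K\}.
\]
The composite $K\to A\to A'$ extends over $P_{t-1}$, so $\alpha$ maps to zero in $H^t(Q;A')$. Thus $\alpha=\delta\beta$ for some $\beta\in H^{t-1}(Q;A'/A)$. By induction $\beta$ pulls back to zero for some $k$, and then so does $\alpha$.
\end{proof}

Apply Claim \ref{claim:dies} to the trivial module $A=H_t(Q;\Z)$ and a class $\alpha$ that evaluates as the identity of $A$. This proves the lemma in finite rank.

Now let $F$ have an arbitrary basis $\mathcal B$. For $b\in\mathcal B$, let $e_b$ be the endomorphism of $F$ that kills $b$ and fixes the rest of $\mathcal B$. The $e_b$ act on the tower $H_t(F/\gamma_kF;\Z)$ as commuting idempotents. For a finite set $T\subset\mathcal B$, put $p_T=\prod_{b\in T}(1-e_b)$. Let $d=t(j-1)$.

We check that $p_T=0$ on $H_t(Q;\Z)$ when $|T|>d$. The group $L_i=\gamma_iF/\gamma_{i+1}F$ is the degree $i$ part of the free Lie ring on $\mathcal B$, and is free abelian \cite[Chapter 5]{MKS}. Consider the spectral sequences of the central extensions
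\[
1\to L_i\to F/\gamma_{i+1}F\to F/\gamma_iF\to1.
\]
They give a finite natural filtration of $H_t(Q;\Z)$ whose quotients are subquotients of the groups
\[
\Lambda^{q_1}L_1\otimes\dots\otimes\Lambda^{q_{j-1}}L_{j-1},\qquad q_1+\dots+q_{j-1}=t.
\]
Each of these groups is spanned by monomials involving at most $d$ elements of $\mathcal B$. Such a monomial omits some $b\in T$, so it is fixed by $e_b$ and killed by $p_T$. Thus $p_T$ is both nilpotent and idempotent on $H_t(Q;\Z)$, and hence is zero.

Choose $k$ that works, for the given $j$ and $t$, for all free groups of rank at most $d$. Any $x\in H_t(F/\gamma_kF;\Z)$ comes from the subgroup generated by a finite set $\mathcal B_0\subset\mathcal B$. We have
\[
x=\sum_{T\subset\mathcal B_0}x_T,\qquad\text{where } x_T=p_T\prod_{b\in\mathcal B_0\setminus T}e_b\,x,
\]
and $x_T$ comes from the subgroup generated by $T$. If $|T|\leq d$, then $x_T$ maps to zero in $H_t(Q;\Z)$ by the choice of $k$. If $|T|>d$, it maps to zero because $p_T$ vanishes on $H_t(Q;\Z)$.
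\end{proof}

From now on, let $\Gamma=\pi*\langle m\rangle$ be the free product of $\pi$ with an infinite cyclic group. Let $F$ be the kernel of the retraction $\Gamma\to\pi$ that kills $m$. Then $F$ is free on the elements $gmg^{-1}$ for $g\in\pi$. Set
\[
\Gamma(k)=\Gamma/\gamma_kF.
\]
We regard $B\Gamma$ and each $B\Gamma(k)$ as spaces over $B\pi$. Let $i\colon B\pi\to B\Gamma(2)$ be induced by the inclusion $\pi\subset\Gamma$.

\begin{lemma}\label{lem:bordism}
There is a $k\geq2$ such that the image of $\Omega_4(B\Gamma(k))$ in $\Omega_4(B\Gamma(2))$ is contained in $i_*\Omega_4(B\pi)$.
\end{lemma}

\begin{proof}
We have $B\Gamma\simeq B\pi\vee S^1$, so $\Omega_4(B\Gamma,B\pi)\cong\Omega_3^{\Spin}=0$. Hence $\Omega_4(B\pi)\to\Omega_4(B\Gamma)$ is onto. By the exact sequence of a pair, it is therefore enough to show that the tower $\Omega_4(B\Gamma(k),B\Gamma)$ is pro-zero. (Relative groups are defined using mapping cylinders.)

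Let $A$ be $\Z/2$, or $\Z$ twisted by $v_1$. There are spectral sequences
\[
H_s\bigl(\pi;H_t(B(F/\gamma_kF),BF;A)\bigr)\Longrightarrow H_{s+t}(B\Gamma(k),B\Gamma;A).
\]
The space $BF$ is a wedge of circles, and for $k\geq2$ the map $F\to F/\gamma_kF$ is an isomorphism on $H_1$. So the inner group vanishes for $t\leq1$, and equals $H_t(F/\gamma_kF;A)$ for $t\geq2$. By Lemma \ref{lem:prozero}, every $E^2$ term is pro-zero. Hence $H_p(B\Gamma(k),B\Gamma;A)$ is pro-zero for each $p$, and (B1) completes the proof.
\end{proof}

\section{The Gluck twist}\label{sec:gluck}

\subsection{Introduction}\label{sec:gluckintro}

Let $S$ be a $2$-sphere with trivial normal bundle in a closed connected $4$-manifold $X$, and let $E=X\setminus\nu(S)$ be its exterior. Write $r_\theta$ for rotation of $S^2$ through angle $\theta$ about a fixed axis, and define $\tau\colon S^2\times S^1\to S^2\times S^1$ by $\tau(x,\theta)=(r_\theta(x),\theta)$. The \emph{Gluck twist} of $X$ along $S$ \cite{Gluck} is
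\[
X_S=E\cup_\tau(S^2\times D^2).
\]
Twisting along the new copy of $S$ recovers $X$. It is well known that $X_S\#\CP^2\cong X\#\CP^2$ (see e.g.\ \cite{KPR}).

We recall the manifolds of Cappell and Shaneson. Let $A\in GL_3(\Z)$ be one of the matrices
\[
\begin{pmatrix}0&1&0\\0&0&1\\-1&1&0\end{pmatrix},\qquad
\begin{pmatrix}0&1&0\\0&0&1\\-1&1&2\end{pmatrix}.
\]
Let $M_A$ be the mapping torus of $A\colon T^3\to T^3$, and let $C\subset M_A$ be the zero section. Then $\nu(C)\cong B^3\ttimes S^1$. Write $\RP^4=(B^3\ttimes S^1)\cup(D^2\ttimes\RP^2)$, and form
\[
R_A=(M_A\setminus\nu(C))\cup(D^2\ttimes\RP^2)
\]
as in \cite{CS}. This manifold is homeomorphic to $\RP^4$ \cite{Ruberman}, but it is not stably diffeomorphic to $\RP^4$ \cite{CS,Stolz}.

There are several reasons to suspect that $R_A$ might be a Gluck twist of $\RP^4$. For the first matrix, Akbulut \cite{Ak84} proved that $R_A\#\CP^2\cong\RP^4\#\CP^2$. He also used $M_A$ to find an exotic Gluck twist of $(S^3\ttimes S^1)\#(S^2\times S^2)$ \cite{Ak88}. Kasprowski, Powell and Ray \cite[Proposition 1.6]{KPR} found homotopic spheres in $\RP^4\#(S^2\ttimes S^2)$ whose twists are $\RP^4\#(S^2\times S^2)$ and $R_A\#(S^2\times S^2)$. Bais and Torres \cite[Theorem A]{BT} showed that no connected sum is needed in general: a Gluck twist of $\RP^2\times S^2$ gives an exotic $S^2$-bundle over $\RP^2$.

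In the other direction, twists along homotopic spheres are simple homotopy equivalent, and twists along concordant spheres are $s$-cobordant \cite[Theorems 1.1 and 1.2]{KPR}. Neither result settles the question for $\RP^4$. The first cannot distinguish $R_A$ from $\RP^4$. The second would require every sphere in $\RP^4$ to be concordant to an unknotted one. This is not known, and it resembles the open problem of whether every link of $2$-spheres in $S^4$ is slice.

\subsection{Two surgeries on one loop}\label{sec:twosurgeries}

From now on we assume that $\pi_2(X)=0$, and we write $\pi=\pi_1(X)$. The universal cover $\widetilde X$ then has $H_2(\widetilde X;\Z)=0$. In particular, every embedded sphere in $X$ has trivial normal bundle.

Let $G=\pi_1(E)$, let $\mu\in G$ be a meridian of $S$, and let $N$ be the kernel of $G\to\pi$.

\begin{lemma}\label{lem:homology}
We have $H_2(N;\Z)=0$, and $H_1(N;\Z)$ is a free $\Z\pi$-module of rank one generated by $\mu$. Moreover, $\pi_1(X_S)=\pi$ and $\pi_2(X_S)=0$.
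\end{lemma}

\begin{proof}
Let $\widetilde E$ be the preimage of $E$ in $\widetilde X$, so $\pi_1(\widetilde E)=N$. We obtain $\widetilde X$ from $\widetilde E$ by attaching copies of $S^2\times D^2$ indexed by $\pi$. Thus $H_3(\widetilde X,\widetilde E)=0$, and $H_2(\widetilde X,\widetilde E)\cong\Z\pi$ is generated by a meridian disk. Since $H_1(\widetilde X)=H_2(\widetilde X)=0$, it follows that $H_2(\widetilde E)=0$ and that the boundary map $\Z\pi\to H_1(\widetilde E)$ is an isomorphism. As $H_2(\widetilde E)$ surjects onto $H_2(N)$, this proves the first statement.

The map $\tau$ fixes a meridian, so $\pi_1(X_S)=G/\langle\!\langle\mu\rangle\!\rangle=\pi$. The pair $(\widetilde{X_S},\widetilde E)$ has the same boundary map $\Z\pi\to H_1(\widetilde E)$ as before. Hence $H_2(\widetilde{X_S})=0$.
\end{proof}

Now let
\[
Z=E\cup(B^3\times S^1),\qquad \ell=\{0\}\times S^1\subset Z.
\]
Then $\pi_1(Z)=G$, and the loop $\ell$ represents $\mu$. Since $\tau$ extends over $B^3\times S^1$, the manifolds $X$ and $X_S$ are obtained by surgery on $\ell$ with its two framings. Let $W_0$ be the trace of the surgery from $Z$ to $X$, and let $W_1$ be the trace of the surgery from $Z$ to $X_S$. Each trace is obtained from $Z\times I$ by attaching a $2$-handle along $\ell$. Viewed from the other end, each is obtained by attaching a $3$-handle.

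\section{Nilpotent quotients of sphere complements}\label{sec:complement}

If $S$ is unknotted, then $G$ is the free product $\Gamma=\pi*\langle m\rangle$, with $\mu=m$. For a general sphere, one might first look for a homomorphism $G\to\Gamma$ over $\pi$ that sends $\mu$ to $m$. This is analogous to asking that a link be a boundary link, and we have no way to guarantee it.

Instead, we construct homomorphisms to the quotients $\Gamma(k)$. Orr \cite{Orr} and Cochran \cite{Cochran} used nilpotent quotients in this way to prove vanishing theorems for invariants of higher-dimensional links, including the Sato--Levine invariant of a link of $2$-spheres. In our setting the link is the preimage of $S$ in $\widetilde X$, and the additional difficulty is to keep track of the action of $\pi$. Set
\[
G(k)=G/\gamma_kN.
\]

We use Stallings' theorem \cite{Stallings}: a homomorphism that is an isomorphism on $H_1(-;\Z)$ and a surjection on $H_2(-;\Z)$ induces isomorphisms on all lower central quotients. By Lemma \ref{lem:homology}, this has the following consequence.

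\begin{itemize}
\item[$(*)$] Any homomorphism $F\to N$ that sends a basis of $F$ to a basis of $H_1(N;\Z)$ induces isomorphisms $F/\gamma_kF\cong N/\gamma_kN$ for all $k$.
\end{itemize}

\begin{lemma}\label{lem:section}
Let $k\geq2$, and suppose that $G(k)\to\pi$ has a section. Then there is an isomorphism $G(k)\cong\Gamma(k)$ over $\pi$ that sends $\mu$ to $m$.
\end{lemma}

\begin{proof}
Let $s$ be a section. Define $\Gamma\to G(k)$ to be $s$ on $\pi$ and to send $m$ to $\mu$. The basis element $gmg^{-1}$ of $F$ is sent to $s(g)\mu s(g)^{-1}$, whose class in $H_1(N;\Z)$ is $g\cdot\mu$. Lift these elements to $N$ and apply $(*)$. We find that $F\to N/\gamma_kN$ is onto with kernel $\gamma_kF$. So the induced map $\Gamma(k)\to G(k)$ is an isomorphism.
\end{proof}

It remains to find the sections. We begin with the case of $\RP^4$.

\subsection{Complements in homotopy $\RP^4$s}

\begin{proposition}\label{prop:order2}
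If $\pi=\Z/2$, then $G(k)\to\pi$ has a section for every $k$.
\end{proposition}

\begin{proof}
Write $U(j)=N/\gamma_jN$. By $(*)$, the tower $U(j)$ is isomorphic to the tower $F/\gamma_jF$, where $F$ has rank two. In particular, each $U(j)$ is a finitely generated torsion-free nilpotent group, and so has finite cohomological dimension. Let $w$ generate $H^1(\pi;\Z/2)$.

\begin{claim}\label{claim:survives}
For all $n\geq3$ and all $k$, the pullback of $w^n$ to $H^n(G(k);\Z/2)$ is non-zero.
\end{claim}

\begin{proof}
Take the direct limit over $j$ of the spectral sequences
\[
H^p\bigl(\pi;H^q(U(j);\Z/2)\bigr)\Longrightarrow H^{p+q}(G(j);\Z/2).
\]
Direct limits are exact, and they commute with the cohomology of the finite group $\pi$. By Lemma \ref{lem:prozero}, the limiting spectral sequence has $E_2^{p,q}=0$ for $q\geq2$.

For $j\geq 2$, Lemma \ref{lem:homology} shows that $H^1(U(j);\Z/2)=\operatorname{Hom}(\Z\pi,\Z/2)$. This is a free $(\Z/2)[\pi]$-module, so $E_2^{p,1}=0$ for $p\geq1$.

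Hence no non-zero differential hits $E^{n,0}$ when $n\geq3$. Thus $w^n$ is non-zero in $\varinjlim H^n(G(j);\Z/2)$, and therefore in each term of the limit.
\end{proof}

By Claim \ref{claim:survives}, $G(k)$ has infinite cohomological dimension. A theorem of Serre \cite[Theorem VIII.3.1]{Brown} says that a torsion-free group has the same cohomological dimension as its subgroups of finite index. So $G(k)$ contains a non-trivial element $a$ of finite order. Since $U(k)$ is torsion-free and has index two, we have $a\notin U(k)$ and $a^2=1$. This element defines the section.
\end{proof}

\subsection{Complements when the fundamental group is torsion-free}

\begin{proposition}\label{prop:torsionfree}
If $\pi$ is torsion-free, then $G(k)\to\pi$ has a section for every $k$.
\end{proposition}

\begin{proof}
Let $L_j=\gamma_jN/\gamma_{j+1}N$. Conjugation makes $L_j$ a $\Z\pi$-module. By $(*)$, the natural map from the degree $j$ part of the free Lie ring on $H_1(N;\Z)$ to $L_j$ is an isomorphism, and this map is $\pi$-equivariant. By Lemma \ref{lem:homology}, $H_1(N;\Z)$ has a basis indexed by $\pi$, on which $\pi$ acts by left translation.

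Decompose $L_j$ by multidegree. The summands are free abelian groups, indexed by multisets of $j$ elements of $\pi$, and $\pi$ permutes them. The stabilizer of a multiset acts freely on its finite, non-empty support. It is therefore finite, and hence trivial. It follows that $L_j$ is a free $\Z\pi$-module.

The classifying map $X\to B\pi$ is $2$-connected, so $H^2(\pi;L_j)$ injects into $H^2(X;L_j)$. A free module remains free when twisted by the orientation character. So by Poincar\'e duality, $H^2(X;L_j)$ is a direct sum of copies of $H_2(\widetilde X;\Z)=0$. Thus $H^2(\pi;L_j)=0$.

We now induct, starting from $G(1)=\pi$. Given a section $s\colon\pi\to G(j)$, pull back the extension
\[
1\to L_j\to G(j+1)\to G(j)\to1
\]
along $s$. The result is classified by an element of $H^2(\pi;L_j)=0$, so it splits. Hence $s$ lifts to $G(j+1)$.
\end{proof}

\section{Gluing $S^2\times D^2$ to $X\setminus\nu(S)$}\label{sec:glue}

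We can now compare the two fillings of $E$.

\begin{theorem}\label{thm:main}
Let $X$ be a closed connected smooth $4$-manifold with $\pi_2(X)=0$. Suppose that $\pi_1(X)$ is torsion-free or has order two. Then every manifold obtained from $X$ by a finite sequence of Gluck twists is stably diffeomorphic to $X$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:homology}, a Gluck twist preserves the hypotheses. So it is enough to consider a single twist $X_S$.

Since $\pi_2(X)=0$, the classifying map $X\to B\pi$ is $3$-connected. Hence there are classes $v_i\in H^i(B\pi;\Z/2)$ that pull back to $w_i(\nu_X)$ for $i=1,2$. We use them to define $\Omega_*$.

Choose $k$ as in Lemma \ref{lem:bordism}. By Lemma \ref{lem:section} and Proposition \ref{prop:order2} or \ref{prop:torsionfree}, there is a homomorphism $G\to\Gamma(k)$ over $\pi$ sending $\mu$ to $m$. Realize it by a map $Z\to B\Gamma(k)$, and let
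\[
f\colon Z\to B\Gamma(2),\qquad \bar f\colon Z\to B\pi
\]
be the composites. Let $u\in H^1(B\Gamma(2);\Z/2)$ be the class that is zero on $\pi$ and takes the value $1$ on $m$. Then $i^*u=0$, and $f^*u$ is non-zero on $\ell$.

The loop $\bar f(\ell)$ is null-homotopic, so $\bar f$ extends over both $W_0$ and $W_1$. The resulting maps from $X$ and $X_S$ to $B\pi$ are isomorphisms on $\pi_1$, and the first is the classifying map. By the choice of $v_1$ and $v_2$, there is a structure on $X$. Since $W_0$ is obtained from $X\times I$ by attaching a $3$-handle, (B2) shows that this structure extends over $W_0$. Let $\sigma$ be its restriction to $Z$. Then
\begin{equation}\label{eq:first}
[X]=[Z,\bar f,\sigma]\in\Omega_4(B\pi).
\end{equation}

Next consider $W_1$. We have $H^1(W_1,Z;\Z/2)=0$ and $H^2(W_1,Z;\Z/2)=\Z/2$. The latter group is generated by $\delta(f^*u)$, because $f^*u$ is non-zero on $\ell$. By (B2), one of the structures $\sigma$ and $\sigma+f^*u$ extends over $W_1$. So $X_S$ has a structure for which
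\begin{equation}\label{eq:second}
[X_S]=[Z,\bar f,\sigma]\quad\text{or}\quad[X_S]=[Z,\bar f,\sigma+f^*u].
\end{equation}

\begin{claim}\label{claim:flip}
$[Z,\bar f,\sigma]=[Z,\bar f,\sigma+f^*u]$ in $\Omega_4(B\pi)$.
\end{claim}

\begin{proof}
Let $x=[Z,f,\sigma]\in\Omega_4(B\Gamma(2))$. The map $f$ factors through $B\Gamma(k)$, so Lemma \ref{lem:bordism} gives $x=i_*y$ for some $y\in\Omega_4(B\pi)$. Therefore
\[
\Phi_u(x)=i_*\Phi_{i^*u}(y)=i_*y=x.
\]
Pushing this equation forward to $B\pi$ proves the claim.
\end{proof}

By \eqref{eq:first}, \eqref{eq:second} and Claim \ref{claim:flip}, we have $[X_S]=[X]$. Since $\chi(X_S)=\chi(X)$, the theorem follows from (B3).
\end{proof}

\begin{corollary}\label{cor:rp4}
Neither of the Cappell--Shaneson manifolds $R_A$ can be obtained from $\RP^4$ by a finite sequence of Gluck twists.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} applies to $\RP^4$, and $R_A$ is not stably diffeomorphic to $\RP^4$.
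\end{proof}

In view of Akbulut's diffeomorphism $R_A\#\CP^2\cong\RP^4\#\CP^2$, we see that homeomorphic $4$-manifolds can become diffeomorphic after one blow-up without being related by Gluck twists. On the other hand, the spheres of \cite[Proposition 1.6]{KPR} show that the hypothesis $\pi_2(X)=0$ cannot be dropped from Theorem \ref{thm:main}.

\begin{corollary}\label{cor:aspherical}
Let $X$ be a connected sum of finitely many manifolds, each of which is $S^3\times S^1$, $S^3\ttimes S^1$, or a closed aspherical $4$-manifold. Then every Gluck twist of $X$ is stably diffeomorphic to $X$.
\end{corollary}

\begin{proof}
The fundamental group of $X$ is a free product of torsion-free groups, so it is torsion-free. The universal cover of $X$ is assembled along $3$-spheres from punctured universal covers of the summands. Hence $H_2(\widetilde X;\Z)=0$, and Theorem \ref{thm:main} applies.
\end{proof}

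\subsection{Example}

Finally, we show that Corollary \ref{cor:rp4} fails if spheres are replaced by tori. A \emph{torus surgery} removes a neighborhood $T^2\times D^2$ of a torus and reglues it by a diffeomorphism of $T^3$. Surgeries on tori in the fibers of a mapping torus were used by Gompf \cite{Gompf} to study the Cappell--Shaneson homotopy spheres, and we use a torus of the same kind.

\begin{proposition}\label{prop:torus}
Each $R_A$ is obtained from $\RP^4$ by one torus surgery.
\end{proposition}

\begin{proof}
Torus surgery is reversible, so we will obtain $\RP^4$ from $R_A$. For either matrix, there is a basis $e_1,e_2,e_3$ of $\Z^3$ with $Ae_1=e_2$ and $Ae_2=e_3$. Write $T^3=S^1_1\times S^1_2\times S^1_3$ accordingly, and
\[
M_A=\bigl(T^3\times[0,1]\bigr)\big/\bigl((x,1)\sim(Ax,0)\bigr).
\]
Let $T=S^1_1\times S^1_2\times\{1/2\}\times\{1/2\}$. This torus has trivial normal bundle and is disjoint from $C$. Let $M'$ be the result of the surgery on $T$ after which $S^1_1$ bounds a meridian disk.

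Cut $M'$ along the fiber $T^3\times\{0\}$. The exterior of $T$ in $T^3\times[0,1]$ is $S^1_2\times S^1_1\times P$, where $P$ is a pair of pants. Filling one boundary component of $S^1_1\times P$ along $S^1_1$ gives a connected sum $V_0\#V_1$ of two solid tori. Here $\partial V_j=S^1_1\times S^1_3\times\{j\}$, and each $V_j$ has meridian $e_1$. So the cut-open manifold is $S^1_2\times(V_0\#V_1)$.

Regluing the fiber, we get the following description of $M'$. Start with
\[
Y=(S^1_2\times V_0)\cup_A(S^1_2\times V_1).
\]
Delete neighborhoods of the loops $b_j=S^1_2\times\{\mathrm{pt}\}\subset S^1_2\times V_j$ for $j=0,1$, and identify the two resulting boundary components.

The manifold $Y$ is a union of two copies of $T^2\times D^2$. In $T^3\times\{0\}$, their meridians are $e_1$ and $Ae_1=e_2$. Hence $Y\cong S^3\times S^1$, with fundamental group generated by $e_3$. The loop $b_0$ represents $e_2$, which is trivial in $\pi_1(Y)$, and $b_1$ represents the generator $Ae_2=e_3$. Homotopic links of circles in a $4$-manifold are isotopic, so
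\[
Y\setminus\nu(b_0\cup b_1)\cong(B^3\times S^1)\#(S^2\times D^2).
\]
Gluing $B^3\times S^1$ to $S^2\times D^2$ by any diffeomorphism gives $S^4$ \cite{Gluck}. So cutting $M'$ along the connected sum sphere gives $S^3\times I$, and $M'$ is an $S^3$-bundle over $S^1$.

The loop $C\subset M'$ reverses orientation, so $M'\cong S^3\ttimes S^1$. It meets $T^3\times\{0\}$ once, so it generates $\pi_1(M')$ and is isotopic to a section. Thus $M'\setminus\nu(C)\cong B^3\ttimes S^1$. Every diffeomorphism of $S^2\ttimes S^1$ extends over $B^3\ttimes S^1$ \cite{KR,MN}. Therefore the surgery on $T$ turns $R_A$ into
\[
(M'\setminus\nu(C))\cup(D^2\ttimes\RP^2)\cong\RP^4.\qedhere
\]
\end{proof}

\section{Further questions}

Theorem \ref{thm:main} concerns only the stable diffeomorphism type. The unstable question for $\RP^4$ remains open, as it does for $S^4$.

\begin{question}
Is every Gluck twist of $\RP^4$ diffeomorphic to $\RP^4$?
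\end{question}

The hypothesis on the fundamental group was used only to find the sections in Section \ref{sec:complement}.

\begin{question}
Does Theorem \ref{thm:main} hold for every closed $4$-manifold with $\pi_2=0$?
\end{question}

Between spheres and tori lie the projective planes. Price \cite{Price} studied the regluing of a neighborhood of a projective plane whose boundary is the quaternion space. Katanaga, Saeki, Teragaito and Yamada \cite{KSTY} showed that every Gluck twist is a regluing of this kind. The meridian of a projective plane has finite order, so Section \ref{sec:complement} does not carry over.

\begin{question}
Can $R_A$ be obtained from $\RP^4$ by regluing a neighborhood of an embedded projective plane?
\end{question}

\end{document}
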